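\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nrd}{Nrd}
\DeclareMathOperator{\fit}{Fit}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Generators of polycyclic groups]{Computing the minimal number of generators\\ of a polycyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

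\begin{abstract}
Let $G$ be a virtually polycyclic group, given by a finite presentation. We prove that there is an algorithm which computes the minimal number of generators of $G$. More generally, one can decide which generating $d$-tuples of a finite quotient of $G$ come from generating $d$-tuples of $G$. The proof translates the lifting of generators into the completion of a block matrix over an order. The same method decides whether a finitely presented group maps onto a given virtually abelian group.
\end{abstract}
\maketitle

\section{Introduction}

For a finitely generated group $G$, let $d(G)$ be the least number of elements needed to generate $G$. This number cannot be computed from a finite presentation in general, not even when $G$ is hyperbolic \cite{BMS}. One expects a better behaviour from the virtually polycyclic groups, for which most of the natural decision problems, including the isomorphism problem, have been solved: see \cite{BCRS,GS,Seg}. The computation of $d(G)$ is an exception. It is recorded as an open problem by Kassabov and Nikolov \cite{KN} and, as far as we know, no algorithm has been available even for virtually abelian groups. In this paper we solve this problem.

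\

A subset of a virtually polycyclic group $G$ generates $G$ as soon as it generates all the finite quotients. Nevertheless these quotients do not determine $d(G)$. For example, if $I$ is a non-principal ideal of $\Z[e^{2\pi i/23}]$, then $I\rtimes C_{23}$ needs three generators, while its finite quotients need at most two. Linnell and Warhurst \cite{LW} proved that $d(\widehat G)\leq d(G)\leq d(\widehat G)+1$, where $\widehat G$ is the profinite completion. A different proof, with sufficient conditions for the equality $d(G)=d(\widehat G)$, is given in \cite{KN}. Exact answers are known in special cases: for a nilpotent group it suffices to look at the abelianization, and Levitt and Metaftsis \cite{LM} showed how to decide whether a group $\Z^n\rtimes\Z$ is 2-generated. We prove that {\sl there is an algorithm which, given a finite presentation of a virtually polycyclic group $G$, computes $d(G)$ and a generating set of this cardinality} (see Corollary \ref{rank}). This follows from a more precise result: {\sl given $d$ and a normal subgroup $N$ of finite index in $G$, one can list the $d$-tuples of $G/N$ which are images of generating $d$-tuples of $G$} (see Theorem \ref{main}).

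\

Our starting point is the method used by Acciarri and Lucchini \cite[Section 3]{AL} to study the generating tuples of a finite soluble group. After factoring out the Frattini subgroup, they lift generators through an abelian normal subgroup. The essential case is $V^u\rtimes K$, with $K=\langle k_1,\dots,k_d\rangle$ a non-trivial soluble group acting faithfully and irreducibly on $V$. Here they apply the following criterion \cite[Proposition 3.8]{AL} (see also \cite{CL}): $k_1w_1,\dots,k_dw_d$ generate $V^u\rtimes K$ exactly when the rows of
\begin{equation}\label{block}
\begin{pmatrix}1-k_1&\cdots&1-k_d\\ w_1&\cdots&w_d\end{pmatrix}
\end{equation}
are linearly independent over $\End_K(V)$. So lifting generators amounts to completing a given block row to a matrix of full rank. We follow the same plan, with the finite field replaced by an order in a semisimple $\Q$-algebra (see Proposition \ref{crit}).

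\

Two new difficulties appear. The first is that, over an order, the existence of a completion is an arithmetic question, which involves units and ideal classes. In Section \ref{orders} we show that it is decidable, using the algorithms of Grunewald and Segal \cite{GS}. This is enough for virtually nilpotent groups. The second is that in general there are infinitely many first rows to be examined, and their entries are exponential functions of the chosen generators. By a theorem of Gasch\"utz \cite{Ga}, when we lift through a finite normal subgroup the choice of the first row does not matter. This fails for infinite normal subgroups, already for $\Z\to\Z/5\Z$. We find a substitute: {\sl for a suitable abelian normal subgroup $M$, and among the generating tuples of $G/M$ with a given image in $G/G'$, the existence of a generating lift depends only on the image of the tuple in a computable finite quotient} (see Theorem \ref{gas}). Hence finitely many rows suffice.

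The proof of this last result rests on strong approximation, used in the same spirit as in the cancellation theorems of Eichler and Jacobinski (see \cite{Ja,Re}). The use of augmentation ideals and lattices to count generators is also classical (see \cite{Gr,LW}).

\

To ask whether $d(G)\leq d$ is to ask whether a free group of rank $d$ maps onto $G$. If the free group is replaced by an arbitrary finitely presented group, then the question becomes undecidable, already for nilpotent $G$ \cite{Rem}. Friedl and L\"oh \cite{FL} raised the case of virtually abelian $G$, and solved it when $G$ is virtually cyclic or is the direct product of an abelian group and a finite group. Further cases are treated in \cite{ESW}. As a by-product of our method we obtain that {\sl one can decide whether a finitely presented group maps onto a given finitely generated virtually abelian group} (see Theorem \ref{epi}). Our algorithms involve exhaustive searches, and we make no claim about their efficiency.

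\section{A linear criterion for generation}\label{criterion}

In this section we fix the notation and prove an integral version of the criterion involving the matrix (\ref{block}).

\

Groups are given by finite presentations and subgroups by finite generating sets. We will use freely the following results from \cite{BCRS}. In a virtually polycyclic group $G$ one can decide membership in a subgroup and find a presentation of a subgroup. One can also compute normal closures, intersections, the Fitting subgroup $\fit(G)$ and a torsion-free normal subgroup of finite index. In particular one can test whether a tuple generates $G$, and compute the terms of the derived series and of the lower central series $\gamma_i(G)$.

\begin{defn}
Let $N$ be a normal subgroup of $G$. A tuple $\g=(g_1,\dots,g_d)\in G^d$ is $N$-good if there exist $x_1,\dots,x_d\in N$ with $\langle g_1x_1,\dots,g_dx_d\rangle=G$.
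\end{defn}

This property depends only on the image of $\g$ in $(G/N)^d$. We write $\g\equiv\h \pmod N$ when two tuples have the same image. The following well known remark plays the role of the reduction modulo the Frattini subgroup.

\begin{lemma}\label{frat}
Let $N$ be a nilpotent normal subgroup of $G$ and let $H\leq G$. If $HN'=G$, then $H=G$.
\end{lemma}
\begin{proof}
We have $N=(H\cap N)N'$. As $N$ is nilpotent, this forces $N\leq H$.
\end{proof}

Our modules are right modules, and homomorphisms are written on the left. We put $X_\Q=X\otimes_\Z\Q$. An \emph{order} is a ring $\Lambda$ whose additive group is free abelian of finite rank and such that the algebra $\Lambda_\Q$ is semisimple. A \emph{$\Lambda$-lattice} is a finitely generated $\Lambda$-module without $\Z$-torsion.

Assume now that $M\neq 1$ is a torsion-free abelian normal subgroup of a virtually polycyclic group $G$. Let $\Lambda_0$ be the image of $\Z G$ in $\End_\Z(M)$ and let $\mathfrak r$ be the intersection of $\Lambda_0$ with the radical of $(\Lambda_0)_\Q$. Then $\mathfrak r$ is a nilpotent ideal and
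$$\Lambda=\Lambda_0/\mathfrak r$$
is an order. We denote by $\bar g$ the image in $\Lambda$ of $g\in G$. Let $I_G$ be the augmentation ideal of $\Z G$, and set
$$E=I_G\otimes_{\Z G}\Lambda,\qquad \delta(g)=(g-1)\otimes 1\in E.$$
The map $\delta$ is a derivation, that is, $\delta(gh)=\delta(g)\bar h+\delta(h)$. Moreover every derivation from $G$ to a $\Lambda$-module $V$ is the composite of $\delta$ with a unique homomorphism $E\to V$. Since $\bar m=1$ for $m\in M$, we have
\begin{equation}\label{delta}
\delta(gm)=\delta(g)+\delta(m),\qquad \delta(m^g)=\delta(m)\bar g\qquad (g\in G,\ m\in M).
\end{equation}
Hence $\delta(M)$ is a submodule of $E$, and we may define
$$J=E/\delta(M).$$
All these objects can be computed. A $\Z$-basis of $\Lambda_0$ is obtained by adjoining products of the generators of $G$ and their inverses until the span stabilizes, and $\mathfrak r$ is the kernel of the trace form. If $G=\langle x_1,\dots,x_s\mid r_1,\dots,r_t\rangle$, then $E$ has generators $\delta(x_i)$ and defining relations $\delta(r_j)=0$, expanded by the derivation rule.

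\begin{prop}\label{crit}
The elements $g_1,\dots,g_d$ generate $G$ if and only if they generate $G$ modulo $M$ and $\delta(g_1),\dots,\delta(g_d)$ generate the $\Lambda$-module $E$.
\end{prop}
\begin{proof}
Let $H=\langle g_1,\dots,g_d\rangle$. The submodule generated by the $\delta(g_i)$ contains $\delta(H)$, so the conditions are necessary. Conversely, assume $HM=G$ and $H\neq G$. Then $H\cap M$ is a proper $\Lambda_0$-submodule of $M$. Since $\mathfrak r$ is nilpotent, $M_1=(H\cap M)+M\mathfrak r$ is proper too, and $M/M_1$ is a non-zero $\Lambda$-module. The rule $hm\mapsto m+M_1$, for $h\in H$ and $m\in M$, defines a surjective derivation $G\to M/M_1$ which vanishes on $H$. The corresponding homomorphism $E\to M/M_1$ is non-zero and kills every $\delta(g_i)$.
\end{proof}

To a tuple $\g=(g_1,\dots,g_d)$ we associate the homomorphism
$$\alpha_\g:\Lambda^d\to J,\qquad (\lambda_1,\dots,\lambda_d)\mapsto \sum_i\delta(g_i)\lambda_i+\delta(M).$$
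It takes the place of the first row of (\ref{block}).

\begin{cor}\label{good}
Assume that $\g$ generates $G$ modulo $M$. Then $\alpha_\g$ is surjective, and $\g$ is $M$-good if and only if $\alpha_\g$ lifts to a surjective homomorphism $\Lambda^d\to E$.
\end{cor}
\begin{proof}
The $g_i$ and $M$ generate $G$, so the $\delta(g_i)$ and $\delta(M)$ generate $E$. By (\ref{delta}), the lifts of $\alpha_\g$ are precisely the homomorphisms sending the standard basis to $\delta(g_1m_1),\dots,\delta(g_dm_d)$, with $m_1,\dots,m_d\in M$. Now apply Proposition \ref{crit}.
\end{proof}

\section{Surjections between modules over an order}\label{orders}

Our goal in this section is to show that the condition in Corollary \ref{good} is decidable. Here $\Lambda$ is an arbitrary order, given by its multiplication table, and $A=\Lambda_\Q$. Finitely generated $\Lambda$-modules are finitely generated abelian groups, so kernels, images and groups of homomorphisms can be computed by linear algebra over $\Z$.

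\

We first recall some known results. The order $\Lambda$ is contained in a maximal order $\M$ of $A$, which is the direct product of maximal orders of the simple components of $A$. Every $\M$-lattice is projective \cite[Sections 10 and 21]{Re}. One can compute the simple components of $A$, their Schur indices and such an order $\M$ \cite{FR,IR}. An exhaustive search for matrix units then gives an explicit isomorphism $A\cong\prod_iM_{s_i}(D_i)$, where the $D_i$ are division algebras. We also need the following consequence of the work of Grunewald and Segal.

\begin{thm}\label{gs}\cite[Algorithms A and B]{GS}
Given two $\Lambda$-lattices $K$ and $K_1$, one can decide whether they are isomorphic and, if so, find an isomorphism. One can also compute a finite generating set of $\aut_\Lambda(K)$.
\end{thm}

Indeed, the first assertion is the orbit problem for $\GL_n(\Z)$ acting by conjugation on tuples of matrices. The second asks for generators of the arithmetic group of integral points of the centralizer of such a tuple.

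The next lemma is the Jordan--Zassenhaus theorem with a computable bound. We include the classical pigeonhole proof, to make clear that it is effective.

\begin{lemma}\label{jz}
Given a finitely generated $A$-module $V$, one can compute a finitely generated subgroup $X_0$ spanning $V$ and a positive integer $f$ with the following property: every $\Lambda$-lattice $X$ with $X_\Q\cong V$ is isomorphic to a $\Lambda$-submodule of $V$ lying between $fX_0$ and $X_0$.
\end{lemma}
\begin{proof}
We first consider an order $\Delta$ in a division algebra $D$ of dimension $n$ over $\Q$. For $x\in D$, let $\nu(x)$ be the absolute value of the determinant of the left multiplication by $x$. Fix a $\Z$-basis of $\Delta$, and compute an integer $q$ such that $\nu(x)<1$ whenever all the coordinates of $x$ have absolute value at most $1/q$. By the pigeonhole principle, for each $x\in D$ there exist $1\leq j\leq q^n$ and $y\in\Delta$ with $\nu(jx-y)<1$. Put $e=(q^n)!$.

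Let $I\subseteq D$ be a non-zero $\Delta$-lattice, and choose $0\neq a\in I$ with $\nu(a)$ minimal. Given $b\in I$, take $j$ and $y$ as above for $x=a^{-1}b$. Then $jb-ay\in I$ and $\nu(jb-ay)<\nu(a)$, so $jb=ay$. This proves that $eI\subseteq a\Delta\subseteq I$. It follows by induction on $r$ that a $\Delta$-lattice $Y$ spanning $D^r$ has a free submodule containing $e^rY$: apply the previous remark to the projection of $Y$ on the last coordinate, lift $a$ to $Y$, and apply the inductive hypothesis to the kernel of the projection.

In the general case choose an order $\Delta_i$ in each $D_i$, put $\Lambda_1=\prod_iM_{s_i}(\Delta_i)$ and compute a positive integer $c_1$ with $c_1\Lambda_1\subseteq\Lambda$. Identify $V$ with $\bigoplus_i(D_i^{s_i})^{r_i}$, and let $X_0=\bigoplus_i(\Delta_i^{s_i})^{r_i}$. Let $e_i$ be the integer $e$ associated with $\Delta_i$, and put $f_1=\prod_ie_i^{r_i}$. If $X$ is a $\Lambda$-lattice spanning $V$, then $X_1=X\Lambda_1$ satisfies $c_1X_1\subseteq X\subseteq X_1$. Using the matrix units we can write $X_1=\bigoplus_iY_i^{s_i}$, where $Y_i$ is a $\Delta_i$-lattice of rank $r_i$. So, after applying an automorphism of $V$, we have $f_1X_1\subseteq X_0\subseteq X_1$. Then $f_1X\cong X$ lies between $c_1f_1X_0$ and $X_0$, and we take $f=c_1f_1$.
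\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{surj}
Given finitely generated $\Lambda$-modules $K$ and $E$, and a coset $\Sigma$ of a subgroup of finite index of $\Hom_\Lambda(K,E)$, one can decide whether $\Sigma$ contains a surjection.
\end{thm}
\begin{proof}
First we remove the torsion. Let $\overline K$ and $\overline E$ be the quotients of $K$ and $E$ by their torsion subgroups, and let $\tau$ be the exponent of the torsion subgroup of $E$. If $\phi:K\to E$ induces a surjection $\overline K\to\overline E$, then $\tau E\subseteq\phi(K)$. Hence $\phi$ is surjective if and only if both the induced maps $\overline K\to\overline E$ and $K\to E/\tau E$ are surjective. The second condition depends only on $\phi$ modulo $\tau\Hom_\Lambda(K,E)$. We split $\Sigma$ into finitely many cosets of a subgroup of finite index contained in $\tau\Hom_\Lambda(K,E)$, and discard those on which this condition fails. The natural map $\Hom_\Lambda(K,E)\to\Hom_\Lambda(\overline K,\overline E)$ has finite cokernel, so it sends each remaining coset onto a coset of a subgroup of finite index. Therefore we may assume that $K$ and $E$ are lattices.

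If $E_\Q$ is not isomorphic to a direct summand of $K_\Q$, then there is no surjection. Otherwise compute $V$ with $K_\Q\cong E_\Q\oplus V$, and let $X_0$ and $f$ be given by Lemma \ref{jz}. Compute also a positive integer $c$ with $c\M\subseteq\Lambda$. Let $\mathcal K$ be the set of the $\Lambda$-submodules $K_1$ of $E_\Q\oplus V$ such that
$$cf(E\oplus X_0)\subseteq K_1\subseteq E\oplus X_0$$
and the first projection $\pi$ maps $K_1$ onto $E$. This set is finite and can be listed.

We claim that the surjections $K\to E$ are exactly the maps $\pi\theta$, where $\theta$ is an isomorphism from $K$ to a member of $\mathcal K$. These maps are certainly surjective. Conversely, a surjection $\phi:K\to E$ extends to a surjection $K\M\to E\M$, which splits because $E\M$ is projective. Its kernel $X$ satisfies $X_\Q\cong V$. By Lemma \ref{jz} we obtain an isomorphism of $\Lambda$-modules
$$\theta=(\phi,\psi):K\M\to E\M\oplus X_1,\qquad\text{with } fX_0\subseteq X_1\subseteq X_0.$$
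We have $\theta(K)\subseteq E\oplus X_0$. Since $cK\M\subseteq K$, we also have $\theta(K)\supseteq c(E\M\oplus X_1)\supseteq cf(E\oplus X_0)$. So $\theta(K)\in\mathcal K$, and the claim is proved.

By Theorem \ref{gs} we can find the members of $\mathcal K$ isomorphic to $K$, and one isomorphism for each of them. This gives surjections $\phi_1,\dots,\phi_t$ (possibly $t=0$) such that every surjection has the form $\phi_iu$, with $u\in\aut_\Lambda(K)$. Choose $n\geq 1$ such that $\Sigma$ is a union of cosets of $n\Hom_\Lambda(K,E)$. From generators of $\aut_\Lambda(K)$ we compute the orbits of $\phi_1,\dots,\phi_t$ in the finite set $\Hom_\Lambda(K,E)/n\Hom_\Lambda(K,E)$, and we check whether one of them meets the image of $\Sigma$.
\end{proof}

\begin{cor}\label{complete}
Given a finitely generated $\Lambda$-module $E$, a submodule $E_0$ and a surjection $\alpha:\Lambda^d\to E/E_0$, one can decide whether $\alpha$ lifts to a surjection $\Lambda^d\to E$.
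\end{cor}
\begin{proof}
Let $K=\ker\alpha$ and fix a lift $\beta_0$ of $\alpha$. The lifts of $\alpha$ form the coset $\beta_0+\Hom_\Lambda(\Lambda^d,E_0)$, and a lift $\beta$ is surjective if and only if $\beta(K)=E_0$. Since $K_\Q$ is a direct summand of $A^d$, the restriction map $\Hom_\Lambda(\Lambda^d,E_0)\to\Hom_\Lambda(K,E_0)$ has finite cokernel. So the restrictions to $K$ of the lifts of $\alpha$ form a coset to which Theorem \ref{surj} applies.
\end{proof}

\section{Lifting generators through a nilpotent normal subgroup}\label{lifting}

We now return to groups. The results obtained so far allow us to deal with one tuple at a time.

\begin{prop}\label{nilp}
Given a virtually polycyclic group $G$, a nilpotent normal subgroup $N$ and a tuple $\g\in G^d$, one can decide whether $\g$ is $N$-good.
\end{prop}
\begin{proof}
By Lemma \ref{frat} we may factor out $N'$ and assume that $N$ is abelian. Let $\tau$ be the exponent of its torsion subgroup. Then $M=N^\tau$ is torsion-free, normal in $G$ and of finite index in $N$. The tuples congruent to $\g$ modulo $N$ fall into finitely many classes modulo $M$, and $\g$ is $N$-good if and only if a representative $\h$ of one of these classes is $M$-good. For each representative $\h$ we first test whether it generates $G$ modulo $M$. If it does, and $M\neq 1$, we apply Corollaries \ref{good} and \ref{complete}.
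\end{proof}

If $G$ is virtually nilpotent, then we can take $N$ of finite index and run through $(G/N)^d$. So in this case we can already compute $d(G)$. For virtually abelian groups we can say more.

\begin{thm}\label{epi}
There is an algorithm which, given finite presentations of a group $\Gamma$ and of a virtually abelian group $G$, decides whether there exists an epimorphism $\Gamma\to G$.
\end{thm}
\begin{proof}
Enumerating the subgroups of finite index of $G$, we find a torsion-free abelian normal subgroup $M$ such that $P=G/M$ is finite. We list the epimorphisms $\pi:\Gamma\to P$. For each of them we have to decide whether it lifts to an epimorphism $\Gamma\to G$.

Choose preimages in $G$ of the images under $\pi$ of the generators of $\Gamma$, and multiply them by unknown elements of $M$. The relators of $\Gamma$ give a system of linear equations over $\Z$. So we can decide whether $\pi$ lifts to a homomorphism $\rho_0:\Gamma\to G$, and find one if it exists. The lifts of $\pi$ are then the maps $\rho(x)=\rho_0(x)\eta(x)$, with $\eta\in\der(\Gamma,M)$.

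Let $R=\ker\pi$. The Reidemeister--Schreier method gives the finitely generated $\Z P$-module $K=R/R'$. Each lift $\rho$ induces an element of $\Hom_{\Z P}(K,M)$, and $\rho$ is surjective if and only if this element is surjective. The elements obtained in this way form a coset of the image of the first map in the exact sequence
$$\der(\Gamma,M)\to\Hom_{\Z P}(K,M)\to H^2(P,M).$$
This image can be computed, and it has finite index because $H^2(P,M)$ is finite. Since $\Z P$ is an order, we conclude by Theorem \ref{surj}.
\end{proof}

\section{A substitute for the theorem of Gasch\"utz}\label{subst}

In this section we compare different tuples. Before considering groups, we need two lemmas about maximal orders.

\

Let $B$ be a central simple algebra over a number field $k$, with ring of integers $\OO$. We denote by $\nrd$ the reduced norm, and by a subscript $\p$ the completion at a non-zero prime ideal of $\OO$. Recall that $B$ is a \emph{totally definite quaternion algebra} if $k$ is totally real and all the archimedean completions of $B$ are isomorphic to the Hamilton quaternions. We will use the following facts.
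\begin{enumerate}
\item[(F1)] If $B$ is not a totally definite quaternion algebra, then the group $\SL_1(B)$ of the elements of reduced norm 1 is dense in the group of its points over the finite ad\`eles of $k$. This is the strong approximation theorem \cite[Theorem 7.12]{PR}.
\item[(F2)] If $B$ is a totally definite quaternion algebra, then an order of $B$ has only finitely many elements of reduced norm 1. Indeed they form a discrete subgroup of a compact group.
\item[(F3)] The endomorphism ring of a non-zero lattice over a maximal order $\M$ of $B$ is a maximal order, and two $\M_\p$-lattices are isomorphic if they span isomorphic $B_\p$-modules. Moreover $\M_\p\cong M_r(\Delta)$, where $\Delta$ is the unique maximal order of a central division algebra over $k_\p$, and this division algebra has an unramified maximal subfield \cite[Sections 14, 17, 18 and 21]{Re}.
\end{enumerate}

\begin{lemma}\label{norm}
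Let $\M$ be a maximal order of $B$, let $n$ be a positive integer and let $u\in 1+n\OO_\p$ be a unit. Then $u=\nrd(y)$ for some unit $y\in 1+n\M_\p$.
\end{lemma}
\begin{proof}
Write $\M_\p=M_r(\Delta)$ as in (F3). Then $\Delta$ contains the ring of integers $\OO'$ of an unramified maximal subfield $k'$. In an unramified extension the norm is surjective on the units and on each term of their filtration \cite[Chapter V, Section 2]{Se}. So $u=N_{k'/k_\p}(x)$ for a unit $x\in 1+n\OO'$, and we take $y=\mathrm{diag}(x,1,\dots,1)$.
\end{proof}

\begin{lemma}\label{rows}
Let $\M$ be a maximal order in a simple $\Q$-algebra $A$, let $I$ be a right ideal of finite index in $\M$ and let $n$ be a positive integer. Let $\alpha,\alpha':\M^d\to I$ be surjective homomorphisms such that $\alpha'-\alpha$ takes values in $nI$. If $d=2$ and $A$ is a totally definite quaternion algebra, assume in addition that $\alpha=\alpha'$. Then there exists $T\in\GL_d(\M)$ with
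$$\alpha T=\alpha'\qquad\text{and}\qquad T\in 1+nM_d(\M).$$
\end{lemma}
\begin{proof}
In the exceptional case we take $T=1$, so we exclude it from now on. Since $I$ is projective, there is a homomorphism $\sigma:I\to\M^d$ with $\alpha\sigma=1$. Write $\alpha'-\alpha=n\gamma$, where $\gamma:\M^d\to I$ is a homomorphism. Then
\begin{equation}\label{near}
\alpha(1+n\sigma\gamma)=\alpha'.
\end{equation}
If $d=1$, then $\alpha$ and $\alpha'$ are isomorphisms, and $T=1+n\sigma\gamma$ is as required.

Assume $d\geq 2$. Let $k$ be the centre of $A$ and let $K=\ker\alpha$, so that $\M^d=\sigma(I)\oplus K$. The algebra $B=\End_A(K_\Q)\cong M_{d-1}(A)$ is not a totally definite quaternion algebra. Consider the algebraic group $S$ over $k$ whose rational points are the $s\in M_d(A)$ with $\alpha s=\alpha$ and $\nrd(s)=1$. With respect to the previous decomposition, these are the matrices
$$\begin{pmatrix}1&0\\x&y\end{pmatrix},\qquad x\in\Hom_A(I_\Q,K_\Q),\quad y\in\SL_1(B).$$
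As a variety, $S$ is the product of an affine space and $\SL_1(B)$. By (F1) and the Chinese remainder theorem, $S(k)$ is dense in the group of the finite adelic points of $S$.

Since $A$ is simple, there exists $T_0\in\GL_d(A)$ with $\alpha T_0=\alpha'$. The algebras $M_d(A)$ and $B$ are matrix algebras over the same division algebra, so their units have the same set of reduced norms. Multiplying $T_0$ on the left by $\mathrm{diag}(1,y)$, for a suitable unit $y$ of $B$, we may therefore assume $\nrd(T_0)=1$. For each $\p$, put
$$\Omega_\p=\{s\in S(k_\p)\mid sT_0\in 1+nM_d(\M_\p)\}.$$
This set is open. For all but finitely many $\p$ it coincides with $S(k_\p)\cap M_d(\M_\p)$.

We claim that $\Omega_\p$ is not empty. First we find $T_\p\in\GL_d(\M_\p)$ with $\alpha T_\p=\alpha'$ and $T_\p\in 1+nM_d(\M_\p)$. If $\p$ divides $n$, then by (\ref{near}) we can take $T_\p=1+n\sigma\gamma$. If $\p$ does not divide $n$, then the congruence is automatic. In this case $T_\p$ exists because $\alpha$ and $\alpha'$ split and, by (F3), their kernels have isomorphic completions at $\p$. In both cases $\nrd(T_\p)$ is a unit in $1+n\OO_\p$. By Lemma \ref{norm}, applied to the maximal order $\End_\M(K)$ of $B$, there is a unit $y\in 1+n\End_\M(K)_\p$ with $\nrd(y)=\nrd(T_\p)^{-1}$. Then $\mathrm{diag}(1,y)\,T_\p T_0^{-1}\in\Omega_\p$, as claimed.

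By density, some $s\in S(k)$ belongs to $\Omega_\p$ for every $\p$. The matrix $T=sT_0$ lies in $1+nM_d(\M)$ and satisfies $\alpha T=\alpha'$. It is invertible in $M_d(\M)$, since its reduced norm is 1.
\end{proof}

For the rest of this section, $G$ is a virtually polycyclic group with a torsion-free metabelian normal subgroup $G_0$ of finite index. The Hirsch length of $\gamma_\ell(G_0)$ is eventually constant, so we can compute $\ell\geq 2$ such that $\gamma_\ell(G_0)/\gamma_{\ell+1}(G_0)$ is finite. We put
$$M=\gamma_\ell(G_0).$$
This is a torsion-free abelian normal subgroup of $G$, and $G_0/M$ is nilpotent. When $M\neq 1$, we define $\Lambda$, $E$ and $J$ as in Section \ref{criterion}, and we write $A=\Lambda_\Q$. From now on $\delta$ denotes the induced derivation $G\to J$. The next lemma says that, rationally, $\alpha_\g$ is the row $(\bar g_1-1,\dots,\bar g_d-1)$.

\begin{lemma}\label{inner}
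If $M\neq 1$, then there is an isomorphism of $A$-modules $J_\Q\to A$ sending $\delta(g)$ to $\bar g-1$ for every $g\in G$.
\end{lemma}
\begin{proof}
The abelian group $G_0'$ contains $M$, so $G_0$ acts on $M$ through $G_0/G_0'$. Since $[M,G_0]$ has finite index in $M$, Nakayama's lemma gives an element of the augmentation ideal of $\Q[G_0/G_0']$ acting as the identity on $M_\Q$. Thus in $A$ we have
\begin{equation}\label{one}
1=\sum_ja_j(\bar h_j-1),\qquad\text{with } a_j\in\Q,\ h_j\in G_0.
\end{equation}
The derivation $g\mapsto\bar g-1$ vanishes on $M$, so it induces a homomorphism $J_\Q\to A$, which is surjective by (\ref{one}). By comparing dimensions, it suffices to prove that $J_\Q$ is a cyclic $A$-module. We compute in $J_\Q$.

If $y\in G_0'$ and $g\in G_0$, then $\bar y=1$ and $\delta([y,g])=\delta(y)(\bar g-1)$. As $\delta$ vanishes on $\gamma_\ell(G_0)$, it follows that $\delta(y)(\bar g_1-1)\cdots(\bar g_{\ell-2}-1)=0$ for all $g_1,\dots,g_{\ell-2}\in G_0$. By (\ref{one}), $\delta(y)=0$. Hence for $g,h\in G_0$ we have $\delta(gh)=\delta(hg)$, that is,
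$$\delta(g)(\bar h-1)=\delta(h)(\bar g-1).$$
Put $v=\sum_ja_j\delta(h_j)$. By (\ref{one}), the derivation $\eta(g)=\delta(g)-v(\bar g-1)$ vanishes on $G_0$. For $g\in G$ and $h\in G_0$ we then get
$$\eta(g)\bar h=\eta(gh)=\eta((ghg^{-1})g)=\eta(g),$$
and one more application of (\ref{one}) gives $\eta(g)=0$. So $J_\Q=vA$.
\end{proof}

Let $W$ be the preimage in $G$ of the torsion subgroup of $G/G'$.

\begin{thm}\label{gas}
One can compute a normal subgroup $L$ of $G$, with $M\leq L\leq G_0\cap W$ and $|W:L|$ finite, which has the following property. If $\g,\h\in G^d$ both generate $G$ modulo $M$ and $\g\equiv\h\pmod L$, then $\g$ is $M$-good if and only if $\h$ is $M$-good.
\end{thm}
\begin{proof}
If $M=1$ we take $L=G_0\cap W$, so assume $M\neq 1$. Compute a maximal order $\M\supseteq\Lambda$ of $A$, a positive integer $c$ with $c\M\subseteq\Lambda$ and the exponent $\tau$ of the torsion subgroup of $J$. Put $n=3c\tau$ and
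$$L=\{g\in G_0\cap W\mid \bar g-1\in n\Lambda,\ \delta(g)\in nJ\}.$$
This is the intersection of $G_0\cap W$ with the kernel of the homomorphism from $G$ to the finite group $(\Lambda/n\Lambda)^\times\ltimes J/nJ$ induced by $g\mapsto(\bar g,\delta(g))$. So $L$ can be computed, is normal in $G$, contains $M$ and has finite index in $W$.

Let $h_i=g_ix_i$, with $x_i\in L$. Since $\delta(h_i)-\delta(g_i)=\delta(g_i)(\bar x_i-1)+\delta(x_i)$,
\begin{equation}\label{cong}
\alpha_\h-\alpha_\g\text{ takes values in } nJ.
\end{equation}
Let $I$ be the right ideal of $\M$ generated by the elements $\bar g-1$, for $g\in G$. By Lemma \ref{inner}, $I$ has finite index in $\M$ and is generated by the image of $J$ in $A$. By Corollary \ref{good}, the rows
$$\alpha=(\bar g_1-1,\dots,\bar g_d-1),\qquad \alpha'=(\bar h_1-1,\dots,\bar h_d-1)$$
define surjections $\M^d\to I$. By (\ref{cong}), their difference takes values in $nI$.

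Write $\M=\prod_j\M_j$, according to the simple components $A_j$ of $A$. Suppose that $A_j$ is a totally definite quaternion algebra. The image of $G'$ in $\M_j^\times$ consists of elements of reduced norm 1, so it is finite by (F2). As $W/G'$ is finite, the image of $W$ is finite too. Thus the images of the $x_i$ have finite order and lie in $1+3\M_j$. They are trivial, because by Minkowski's lemma an integral matrix of finite order which is congruent to 1 modulo 3 is the identity. Hence $\alpha$ and $\alpha'$ have the same $j$-th component.

We can therefore apply Lemma \ref{rows} in every component. We obtain $T\in\GL_d(\M)$ with $\alpha T=\alpha'$ and $T\in 1+nM_d(\M)$. The same congruence holds for $T^{-1}$. Since $n\M\subseteq\tau\Lambda$, we deduce that $T\in\GL_d(\Lambda)$ and $T\in 1+\tau M_d(\Lambda)$. Together with (\ref{cong}), this shows that $\alpha_\g T-\alpha_\h$ takes values in $\tau J$. On the other hand, by Lemma \ref{inner} and the equality $\alpha T=\alpha'$, its values are torsion elements. But $\tau J$ is torsion-free, so
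$$\alpha_\g T=\alpha_\h.$$
Now $\beta\mapsto\beta T$ is a bijection from the surjective lifts of $\alpha_\g$ to the surjective lifts of $\alpha_\h$, and the conclusion follows from Corollary \ref{good}.
\end{proof}

The inclusion $L\leq W$ was used only for the exceptional case of Lemma \ref{rows}. So for $d\neq 2$ we could omit $W$ from the definition of $L$, and obtain a subgroup of finite index in $G$.

\section{Computing $d(G)$ when $G$ is virtually polycyclic}

It remains to combine Proposition \ref{nilp} and Theorem \ref{gas}. The subgroup $L$ may have infinite index in $G$, and we compensate for this by using Nielsen transformations. Recall that these are generated by the following moves on a tuple: permuting the entries, inverting an entry, and multiplying an entry by another one. They preserve the subgroup generated by the tuple.

\begin{thm}\label{main}
There is an algorithm which, given a virtually polycyclic group $G$, a normal subgroup $N$ of finite index and a positive integer $d$, lists the elements of $(G/N)^d$ which are images of generating $d$-tuples of $G$.
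\end{thm}
\begin{proof}
By a theorem of Mal'cev, $G/\fit(G)$ is virtually abelian. Enumerating the normal subgroups of finite index of $G$, we find one, say $G_1$, with $G_1\leq N$ and $G_1'\leq\fit(G)$. By Lemma \ref{frat}, a tuple generates $G$ if and only if it generates $G$ modulo $G_1''$. Since $G_1''\leq N$, we may replace $G$ by $G/G_1''$. We then intersect $G_1$ with a torsion-free normal subgroup of finite index, and obtain a torsion-free metabelian normal subgroup $G_0\leq N$ of finite index in $G$. Compute $M$, $W$ and $L$ as in Section \ref{subst}.

We claim that we can decide whether a given $\g\in G^d$ is $L$-good. The group $L/M$ is nilpotent, being contained in $G_0/M$. So Proposition \ref{nilp}, applied to $G/M$, decides whether some tuple $\h\equiv\g\pmod L$ generates $G$ modulo $M$. If there is none, then $\g$ is not $L$-good. Otherwise we find such a tuple $\h$ by exhaustive search, and we use Proposition \ref{nilp} again to decide whether $\h$ is $M$-good. If it is, then $\g$ is $L$-good, since $M\leq L$. Conversely, if $\g$ is $L$-good, then $\h$ is congruent modulo $L$ to a generating tuple of $G$, and so $\h$ is $M$-good by Theorem \ref{gas}. This proves the claim.

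The group $G/W$ is free abelian. Compute a basis $e_1,\dots,e_r$. If $r>d$, then $G$ has no generating $d$-tuple. Otherwise call a $d$-tuple of $G$ \emph{normalized} if its image in $G/W$ is $(e_1,\dots,e_r,1,\dots,1)$. Since $\GL_d(\Z)$ acts transitively on the surjections $\Z^d\to\Z^r$, every generating $d$-tuple of $G$ can be normalized by a Nielsen transformation.

As $|W:L|$ is finite, the normalized tuples fall into finitely many classes modulo $L$. By the claim we can determine which of these classes contain a generating tuple. Since $L\leq N$, this gives the set of the images in $(G/N)^d$ of the normalized generating tuples of $G$. The required list is the closure of this set under Nielsen transformations, which we compute inside the finite set $(G/N)^d$.
\end{proof}

\begin{cor}\label{rank}
There is an algorithm which, given a finite presentation of a virtually polycyclic group $G$, computes $d(G)$ and a generating set of $G$ of cardinality $d(G)$.
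\end{cor}
\begin{proof}
We can test whether $G$ is trivial. If it is not, we apply Theorem \ref{main} with $N=G$ and $d=1,2,\dots$, until the list is non-empty. This happens for the first time when $d=d(G)$. We then run through the $d$-tuples of $G$ until we meet one which generates $G$.
\end{proof}

We end with a problem suggested by the graphs $\Gamma_{a,b}(G)$ of \cite{AL}, in which an $a$-tuple is joined to a $b$-tuple when together they generate $G$. Corollary \ref{rank} decides whether such a graph has an edge. One may also try to recognize its isolated vertices.

\begin{question}
Given a virtually polycyclic group $G$, elements $x_1,\dots,x_a\in G$ and a positive integer $b$, can one decide whether $G=\langle x_1,\dots,x_a,y_1,\dots,y_b\rangle$ for some $y_1,\dots,y_b\in G$?
\end{question}

\end{document}
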